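# A finite test for infinitely many conservation laws of scalar nonlinear lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar lattice of range $m$ with a regular constant equilibrium is shown to have infinitely many local conservation laws as soon as it has one of order greater than $Cm^4$, where $C$ is an absolute constant. One computable order must be excluded if the shifts in the linearized lattice have a common divisor greater than two. No Hamiltonian structure, Lax pair or scaling invariance is assumed. For polynomial and rational lattices, the result yields an algorithm that decides whether there are infinitely many conservation laws. If there are not, it returns all of them, polynomial or otherwise.

## 1. Introduction

Conserved densities are common evidence for the integrability of differential-difference equations (DDEs). Göktaş and Hereman [1] compute polynomial densities rank by rank and use the outcome as an integrability test. The test is inconclusive in both directions. Finding several densities does not prove that there are infinitely many. Finding few says nothing about higher ranks or non-polynomial densities.

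Later algorithms [2,3] also produce non-polynomial densities, but they still examine finitely many candidates. The formal symmetry approach gives necessary conditions for integrability. For nearest-neighbor scalar lattices, Yamilov's classification shows that three of them suffice [4]. For longer range, infinite sequences of necessary conditions were obtained by Adler [5,6] and by Mikhailov, Novikov and Wang [7]. Adler derives the first conditions from two conservation laws of high order, and notes that it is not known how many conditions guarantee even one symmetry [5].

In other settings, one invariant is known to imply infinitely many. Sanders and Wang [8] proved this for symmetries of homogeneous scalar evolution equations. Hokkyo [9] proved it for a special conserved quantity of quantum spin chains. Closest to our work is the theory of Zakharov and Schulman [10] for Hamiltonian wave systems. There, an additional invariant forces resonant amplitudes to vanish and leads to infinitely many invariants, which need not be local.

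Here we obtain a finite, conclusive test for scalar lattices of any range. We use the symbolic calculus of [7], the resonance viewpoint of [10], and the extension argument of [8]. The main difficulty is that, without a Hamiltonian structure, a resonance of $k$ waves has $k$ different amplitudes, and one conservation law gives only one relation among them. We show that this relation suffices when the law has high order.

Section 2 contains the definitions. The criterion is proved in Section 3 and turned into an algorithm in Section 4. Section 5 gives examples, Section 6 lists the limitations, and Section 7 concludes.

## 2. Definitions

### 2.1 Conservation laws

Consider
$$\dot u_n=f(u_{n-m},\dots,u_{n+m}),\qquad m\ge1,\tag{1}$$
where $f$ is analytic near a constant solution. This equilibrium is *regular* if at least one of $\partial f/\partial u_{n\pm m}$ is nonzero there. We translate it to $u=0$ and write formulas at the site $n=0$. The linear part of $f$ is $\sum\omega_ju_j$. Put
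$$\omega(z)=\sum_j\omega_jz^j,\qquad e=\gcd\{j:\omega_j\neq0\}.$$

Let $T$ be the shift $u_j\to u_{j+1}$, let $\partial_j=\partial/\partial u_j$, and let $D_X=\sum_jT^j(X)\partial_j$. The bracket $[f,g]=D_fg-D_gf$ satisfies $D_{[f,g]}=[D_f,D_g]$.

A *density* is a convergent power series over $\mathbb C$ in finitely many $u_j$. It is *formal* if convergence is not required. We write $\rho\equiv\tilde\rho$ if $\rho-\tilde\rho$ is a constant plus a difference $J-TJ$. A *conservation law* is an equivalence class of densities with $D_f\rho\equiv0$. Its *order* is the least $N$ for which the class contains a function of $u_0,\dots,u_N$.

For a list $\mathbf j=(j_1,\dots,j_k)$, put $H_{\mathbf j}=\partial_{j_1}\cdots\partial_{j_k}\sum_nT^n\rho$. This is a finite sum, and it vanishes if two indices differ by more than the order. Differentiating the conservation condition gives
$$\sum_{I\subseteq\{1,\dots,k\}}\ \sum_l\big(\partial_{\mathbf j_I}T^lf\big)\,H_{l,\mathbf j_{I^c}}=0.\tag{2}$$

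### 2.2 Symbols

For a series $P$, let $P(z_1,\dots,z_k)$ be the coefficient of $t_1\cdots t_k$ in $P$ evaluated at $u_j=\sum_it_iz_i^j$. This symmetric Laurent polynomial is the *symbol* of the part $P_k$ of degree $k$. The chain rule becomes
$$(D_XP)(z_1,\dots,z_k)=\sum_{I\ne\emptyset}P\Big(\prod_{i\in I}z_i,\ (z_j)_{j\notin I}\Big)\,X\big((z_i)_{i\in I}\big).$$

We have $P_k\equiv0$ exactly when the symbol vanishes on the torus $\mathbb T_k=\{z_1\cdots z_k=1\}$. Symbols of densities are therefore regarded as functions on $\mathbb T_k$. The order is the largest difference of two exponents within a monomial. For a symbol $X$ with $k-1$ arguments, $X^{(i)}$ denotes its value on $\mathbb T_k$ with $z_i$ omitted.

Put $h_0=\rho(1)$, $s(z)=\rho(z,1/z)$ and $G_k=\sum_i\omega(z_i)$. Then $\rho$ is conserved if and only if
$$G_k\rho_k+E_k=0\quad\text{on }\mathbb T_k\text{ for all }k,\tag{3}$$
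where $E_k$ depends linearly on $\rho_1,\dots,\rho_{k-1}$. In particular, $E_2=h_0f(z,1/z)$ and
$$E_3=\sum_is(z_i)f^{(i)}+h_0f(z_1,z_2,z_3),\tag{4}$$
$$E_4=\sum_{\{i,j\}}\rho(z_iz_j,z_{i'},z_{j'})f(z_i,z_j)+\sum_is(z_i)f^{(i)}+h_0f(z_1,\dots,z_4),\tag{5}$$
where $\{i',j'\}$ is the complement of $\{i,j\}$.

The next lemma is standard; compare [4,5].

**Lemma 1.** *A conservation law is determined by $h_0$ and $s$. If it has order $N>m$, then $\omega_{-m}=-\omega_m\ne0$ and $\deg s=N$. If $N>2m$, then $\omega(1/z)=-\omega(z)$ and $h_0f(z,1/z)=0$.*

*Proof.* The first claim holds because $G_k\neq0$ for $k\ge3$. For $\mathbf j=(0,N+m)$, equation (2) reads
$$T^N(\partial_mf)\,H_{0,N}+T^m(\partial_{-m}f\cdot H_{0,N})=0 .$$
The lowest homogeneous part $P$ of $H_{0,N}\ne0$ thus satisfies $\omega_mP+\omega_{-m}T^mP=0$. So $P$ is a nonzero constant and $\omega_{-m}=-\omega_m$. This constant is the coefficient of $z^N$ in $s$. The last claim follows from (3) with $k=2$, since $f(z,1/z)$ has exponents in $[-2m,2m]$. ∎

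### 2.3 Resonances

In this subsection and in the proof of Theorem 1, $\omega$ has degree $m$ and is *odd*, that is, $\omega(1/z)=-\omega(z)$. Otherwise no order exceeds $2m$. Let $\mu_r$ denote the $r$-th roots of unity, and put
$$\theta=z\frac{d}{dz},\qquad v=\theta\omega,\qquad\Delta(x,y)=\omega(x)+\omega(y)-\omega(xy).$$

The hypersurface $G_k=0$ has *trivial components* $z_i=\epsilon$ for $k=3$, and $z_iz_j=\epsilon$ for $k=4$, where $\epsilon\in\mu_e$. The function $\omega(\xi y)-\omega(y)$ is constant only for $\xi\in\mu_e$. Hence $z_i$, respectively $z_iz_j$, is nonconstant on every other component. For $k\ge4$, no $z_i$ is constant on any component.

Since $y^{-m}\Delta(y,w)=\omega_m(1-w^m)+O(1/y)$, each $\zeta\in\mu_m$ gives a unique root $w_\zeta(y)=\zeta+O(1/y)$ of $\Delta(y,w)=0$. Put $\phi_\zeta(y)=y\,w_\zeta(y)$. For $\epsilon\in\mu_e$ we have $w_\epsilon=\epsilon$ and $w_\zeta(\epsilon y)=w_\zeta(y)$.

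**Lemma 2.**

1. *Up to permutations, the points at infinity of the curve $G_3=0$ are the branches $(y,1/\phi_\zeta,w_\zeta)$. There are at most $6m$ in all.*
2. *$G_k$ is squarefree for $k\ge3$.*
3. *Let $k\ge5$ and let $\gamma$ be an odd rational function. If $G_k^\gamma=\sum_i\gamma(z_i)$ vanishes on a component of $G_k=0$, then $\gamma\in\mathbb C\omega$.*

*Proof.* (1) At such a point the valuations of $z_1,z_2,z_3$ sum to zero, and the largest absolute value is attained twice. So one coordinate tends to $\infty$, one tends to $0$, and the third has a finite nonzero limit.

(2) A multiple component would lie in $v(z_1)=\dots=v(z_k)$, a set of dimension at most one. This forces $k=3$, which contradicts (1).

(3) At a generic point of the component, the vector $(\theta\gamma(z_i))_i$ is a combination of $(1,\dots,1)$ and $(v(z_i))_i$. Three of the coordinates are algebraically independent there. Hence $\theta\gamma$ is a constant linear combination of $v$ and $1$. As $\gamma$ is rational and odd, it is a multiple of $\omega$. ∎

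Two elementary facts will be used often. Below, $c$ and $O(m^r)$ stand for absolute constants obtained by counting degrees, whereas $O(y^r)$ is a series in $1/y$ with no power of $y$ above $r$.

**(A)** Newton polytopes add under multiplication. So division by $G_k$, $k\ge3$, lowers the maximum of each difference of exponents by $m$. On the other hand, $D_f$ raises an order $N\ge m$ by at most $m$, and $[f,\cdot\,]$ raises the range by at most $m$. Solving $D_f\rho\equiv0$ or $[f,g]=0$ degree by degree therefore preserves a bound ($\geq m$) on the order or the range.

**(B)** The valuation of a nonzero function on a curve is bounded, in absolute value, by its number of poles. For instance, let $y_1=y,\dots,y_r$, $r\le4$, be such that each later $y_i$ is some $\phi_\zeta(y_j)$ with $j<i$. Each link has degree at most $2m$ in both variables, so each $y_i$ has at most $(2m)^{r-1}$ poles. A nonzero rational function of degree $O(M)$ in the $y_i$ thus has valuation $O(Mm^{r-1})$.

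## 3. The integrability criterion

**Theorem 1.** *There is an absolute, effectively computable constant $C$ with the following property. Let (1) have a regular equilibrium, and put $L=Cm^4$. There is an integer $N_0\ge0$, computed from the terms of $f$ of degree at most three and equal to $0$ if $e\le2$, such that exactly one of the following holds.*

*(a) Every conservation law has order at most $L$ or order $N_0$, and at most $L+3$ of them are linearly independent.*

*(b) Every interval $(K,K+L]$ with $K\ge m$ contains the order of a conservation law.*

Thus one law of order greater than $L$ and different from $N_0$ implies infinitely many. So do $L+4$ independent laws, without exception.

The count in (a) follows from Lemma 1: orders up to $L$ give dimension at most $L+2$, and the order $N_0$ adds at most one. It remains to derive (b) from a single law $\rho$ of order $N>L$, $N\ne N_0$. The number $N_0$ is defined in Step 2. The main tool is the following independence property.

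**Lemma 3.** *Let $s(z)=s(1/z)$ be a Laurent polynomial of degree $N$. Let $X_0,\dots,X_k$ be Laurent polynomials with exponents in $[-M,M]$, where $M\ge m$ and $N>cmM$. Suppose that*
$$\sum_{i=1}^ks(z_i)X_i+X_0=0$$
*on a nontrivial component of $G_4=0$ if $k=4$, or on all of $G_k=0$ if $k\ge5$. Then $X_1,\dots,X_k$ vanish there. The constant $c$ does not depend on $k$.*

*Proof.* By symmetry it suffices to treat $X_1$. Fix $z_5,\dots,z_k$ and absorb their terms in $X_0$. We obtain the same relation, with four terms, on a component $\Sigma$ of a surface
$$z_1z_2z_3z_4=p,\qquad\omega(z_1)+\dots+\omega(z_4)+q=0.$$
For $k=4$ we have $(p,q)=(1,0)$. For $k\ge5$ we may assume $p^m\neq1$, because $z_1z_2z_3z_4$ is not constant on any component of $G_k=0$.

*A branch at infinity.* The Newton polytope of the surface is a parallelepiped with vertices $z_i^{\pm m}$. Its edges at $z_1^m$ end at $z_2^{-m},z_3^{-m},z_4^{-m}$. The polytope of the factor defining $\Sigma$ is a Minkowski summand, hence a possibly degenerate box with parallel edges, and it is not a point. After relabeling, the initial form of this factor along the edge from $z_1^m$ to $z_2^{-m}$ is not a monomial.

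Put $y=z_1$, $x=1/z_2$, $z=z_3$. That initial form divides $y^m-x^m$. By Hensel's lemma, $\Sigma$ has a branch $x=\zeta y+\cdots$ in $\mathbb C(z)((1/y))$. On it,
$$z\,\partial_z\log x=\frac{v(z)-v(z_4)}{v(x)-v(z_4)},\qquad z_4=\frac{px}{yz}\to\frac{p\zeta}{z}.$$
The numerator has a nonzero limit unless $p\zeta\in\mu_e$. In that case $(p,q)=(1,0)$ and $x=\zeta y$, so $\Sigma$ would be trivial. Hence $z\partial_z\log x$ has exact order $y^{-m}$.

It follows that $x$ and $y$ are algebraically independent on $\Sigma$. The derivations $\theta_x=x\partial_x$ and $\theta_y=y\partial_y$ in these coordinates raise the order of a series by at most $m$. They take rational functions of degree $O(M)$ in $x,y,z$ to functions of the same kind. The surface has degree at most $2m$ in each of $x,y,z$. By (B) over $\mathbb C(z)$, such a function is zero or has valuation $O(mM)$.

*The contradiction.* Suppose $X_1\ne0$ on $\Sigma$. On the branch, $s(y)X_1+s(x)X_2=O(y^{cM})$. So $X_2\neq0$, and
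$$R=-\frac{X_1}{X_2}=\frac{s(x)}{s(y)}\big(1+O(y^{-\nu})\big),\qquad\nu=N-O(mM).$$
Therefore
$$F=\frac{\theta_xR}{R}=\frac{\theta s}{s}(x)+O(y^{m-\nu}),\qquad\theta_yF=O(y^{2m-\nu}).$$
For $N>cmM$ this forces $\theta_yF=0$. Thus $F$ is algebraic over $\mathbb C(x)$, and the field $\mathbb C(x,F)$ has a place where $x=\infty$ and $F=N$.

Extend this place to $\mathbb C(\Sigma)$, viewed as the function field of a curve over $\mathbb C(y)$. Taking residues in $dR/R=F\,dx/x$ gives $\operatorname{ord}R=N\operatorname{ord}x$. But $R$ has only $O(mM)$ poles on that curve, a contradiction. ∎

### *Step 1: Analyze the three-wave resonances*

Put $a_\zeta=f(1/\phi_\zeta,w_\zeta)$ and $b_\zeta=f(y,w_\zeta)$. Since $E_3$ vanishes on $G_3=0$, formula (4) gives
$$a_\zeta\,s(y)+b_\zeta\,s(\phi_\zeta)=O(y^{2m}).\tag{6}$$
By (B), $a_\zeta$ and $b_\zeta$ are both zero or both nonzero. In the latter case we call $\zeta$ *active*.

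Consider a nontrivial component of $G_3=0$. At a point at infinity where $z_i\to\infty$ and $z_j\to0$, the functions $f^{(i)},f^{(j)}$ equal $a_\zeta,b_\zeta$. All three coordinates are nonconstant, so every index occurs in such a pair. Hence either all three $f^{(i)}$ vanish on the component, or all its points at infinity are active.

### *Step 2: Analyze the four-wave resonances*

On $G_4=0$ we have $\Delta(z_i,z_j)=-\Delta(z_{i'},z_{j'})$. These functions are nonzero on a nontrivial component, since otherwise $z_iz_j$ would be constant for dimensional reasons. Substitute $\rho_3=-E_3/G_3$ in (5). The terms containing $s(z_iz_j)$ cancel in pairs, and we obtain
$$E_4=\sum_is(z_i)A^{(i)}+h_0A_0,\tag{7}$$
where $A_0$ is a rational function of degree $O(m)$ and
$$A(x,y,z)=f(x,y,z)+\frac{f(xy,z)f(x,y)}{\Delta(x,y)}+\frac{f(xz,y)f(x,z)}{\Delta(x,z)}+\frac{f(yz,x)f(y,z)}{\Delta(y,z)}.$$
After clearing denominators, Lemma 3 shows that
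$$A=0\quad\text{on every nontrivial component of }G_4=0.\tag{8}$$

Now take the trivial component $(y,1/(\epsilon y),z,\epsilon/z)$. Let $\tilde A^{(i)}$ be $A^{(i)}$ without the term whose denominator vanishes on it. The value $\rho(y,1/(\epsilon y),\epsilon)$ is found by differentiating (3) along $(y,1/(wy),w)$ at $w=\epsilon$. For generic $z$ and $y\to\infty$, the result is
$$E_4=\kappa\cdot(\theta s)(\epsilon y)+\alpha\,s(y)+\beta\,s(\epsilon y)+O(y^{cm}).\tag{9}$$
Here, with $Q(z)=f(z,\epsilon/z)$ and $r=Q(z)/(v(y)-v(1))$,
$$\kappa=r\,b_\epsilon,\qquad\alpha=\tilde A^{(1)}+r\,w\partial_wf\big(\tfrac1{wy},w\big)\Big|_{w=\epsilon},\qquad\beta=\tilde A^{(2)}+r\,w\partial_wf(y,w)\Big|_{w=\epsilon}.$$
These are rational functions of degree $O(m)$. Formulas (7) and (9) hold for any density that satisfies (3) through degree three.

When $a_\epsilon\kappa\neq0$, define $F(y,z)=(\alpha b_\epsilon/a_\epsilon-\beta)/\kappa$. If this occurs for some $\epsilon\ne\pm1$, choose one such $\epsilon$, and let $N_0=\lim_{y\to\infty}F$ provided this limit is a positive integer. In all other cases, including those where $\omega$ is not odd, let $N_0=0$.

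**Lemma 4.** *For every $\epsilon\in\mu_e$, the product $f(y,\epsilon)f(z,\epsilon/z)$ is zero. That is, $\kappa=0$.*

*Proof.* Suppose $\kappa\neq0$. Then $\epsilon$ is active, and (6) and (9) give
$$F(y,z)=\frac{\theta s}{s}(\epsilon y)+O(y^{cm-N}).$$
So $F\to N$. If this happens for an $\epsilon\ne\pm1$, it happens for the chosen one, and $N=N_0$, contrary to assumption.

Let $\epsilon=\pm1$. For two generic values of $z$, the functions $F$ differ by $O(y^{cm-N})$, so they coincide by (B). Hence $\kappa F$ is a Laurent polynomial in $z$ and has no pole along $yz=\epsilon$. However, one term in each of $\tilde A^{(1)}$ and $\tilde A^{(2)}$ has a pole there. The polar parts are
$$-\frac{a_\epsilon Q(y)}{\Delta(y,z)}\qquad\text{and}\qquad\frac{b_\epsilon Q(y)}{\Delta(y,z)}.$$
So $\kappa F$ has the nonzero polar part $-2b_\epsilon Q(y)/\Delta(y,z)$, a contradiction. ∎

Consequently $\alpha s(y)+\beta s(\epsilon y)=O(y^{cm})$. By (B), $\alpha$ and $\beta$ are both zero or both nonzero.

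### *Step 3: Turn the approximate relations into exact ones*

**Lemma 5.** *The substitutions $\phi_\zeta$, with $\zeta$ active or in $\mu_e$, generate a finite abelian group $\mathcal G$ of order $d\le m$. Moreover, let $\zeta$ be active and let $r\geq1$ be least with $\zeta^r\in\mu_e$. Then $\zeta^j$ is active for $1\le j<r$, and $\phi_\zeta^j=\phi_{\zeta^j}$ for $1\le j\le r$.*

*Proof.* Let $\zeta,\zeta'$ be active. If $\zeta\zeta'=\epsilon\in\mu_e$, then $\Delta(\phi_\zeta,\epsilon/w_\zeta)=0$, so $\phi_{\zeta'}\circ\phi_\zeta=\phi_\epsilon$. Otherwise we claim that one of the following holds:

- (I) $w_{\zeta'}\circ\phi_\zeta=w_{\zeta'}$;
- (II) $\zeta\zeta'$ is active and $\phi_{\zeta'}\circ\phi_\zeta=\phi_{\zeta\zeta'}$.

Consider the curve $\Gamma$ given by $z=w_\zeta(y)$, $z'=w_{\zeta'}(yz)$. On it $G_4=\Delta(y,z)+\Delta(yz,z')=0$. None of $yz$, $yz'$, $zz'$ lies in $\mu_e$, so $\Gamma$ lies on a nontrivial component. On that component, (8) says
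$$f(yz,z')f(y,z)=-\Delta(y,z)\Big[f(y,z,z')+\frac{f(yz',z)f(y,z')}{\Delta(y,z')}-f(z,z')\frac{f(y,zz')}{\Delta(y,zz')}\Big].$$
On $\Gamma$ the left side is nonzero and $\Delta(y,z)=0$. So the bracket is singular along $\Gamma$. If $\Delta(y,z')=0$ on $\Gamma$, then (I) holds. If not, then $zz'=w_{\zeta\zeta'}(y)$ and $f/\Delta$ has a pole on this branch. As $\Delta$ is squarefree, $\zeta\zeta'$ is active, and (II) holds.

In case (I) we also get $\Delta(yz',z)=0$, so both compositions of $\phi_\zeta$ and $\phi_{\zeta'}$ equal $yzz'$. If (I) fails for both orderings, both compositions equal $\phi_{\zeta\zeta'}$. Thus the active substitutions commute. They also commute with the rotations $\phi_\epsilon$.

We prove the statement on powers by induction on $j$, applying the claim to $(\zeta^j,\zeta)$ when $j+1<r$. The last step $j+1=r$ was treated at the start. We must exclude (I). In that case $\psi=\phi_\zeta^j$ preserves $w_\zeta$, and hence preserves
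$$\chi=\psi(y)/y=\prod_{i<j}w_\zeta\circ\phi_\zeta^i .$$
So $\psi^l(y)=y\chi^l$ for all $l$. If $\chi$ were nonconstant, $\chi-\chi(\infty)$ would be a power of a local coordinate. Then $\psi$ would have finite order, making $\chi$ a root of unity. So $\chi=w_{\zeta^j}$ is constant, which gives $\zeta^j\in\mu_e$, a contradiction.

All generators therefore have finite order, and $\mathcal G$ is finite. A substitution $y+O(1)$ of finite order is the identity, so the leading coefficient embeds $\mathcal G$ in $\mu_m$. ∎

The series $\lambda=\prod_{\psi\in\mathcal G}\psi(y)$ is $\mathcal G$-invariant and has degree $d$.

**Lemma 6.** *There is a series $\eta_0\in\mathbb C((1/y))$ of degree $N$ such that every $\eta=\eta_0\lambda^j$, $j\in\mathbb Z$, satisfies*
$$a_\zeta\eta(y)+b_\zeta\eta(\phi_\zeta)=0,\qquad\alpha\,\eta(y)+\beta\,\eta(\epsilon y)=0\tag{10}$$
*for all $\zeta\in\mu_m$ and $\epsilon\in\mu_e$.*

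*Proof.* For active $\zeta$, define the operator $U_\zeta\eta=-(b_\zeta/a_\zeta)\,\eta\circ\phi_\zeta$. For $\epsilon$ with $\alpha\beta\neq0$ and each generic $z\in\mathbb C$, define $V_{\epsilon,z}\eta=-(\beta/\alpha)\,\eta\circ\phi_\epsilon$. These operators generate a group $\mathcal U$. Each element is a substitution from $\mathcal G$ followed by a multiplication.

By Steps 1 and 2, each element multiplies $s$ by $1+O(y^{-\nu})$, where $\nu=N-O(m^2)$. If two elements have the same substitution, the ratio of their multipliers is therefore $1+O(y^{-\nu})$. Since $N>Cm^4$, fact (B) makes this ratio exactly $1$ in each of the following cases.

- The two products of two generators. The ratio has degree $O(m)$ in four linked points. So $\mathcal U$ is abelian.
- The operators $U_\zeta U_{\zeta^j}$ and $U_{\zeta^{j+1}}$, for $j+1<r$. Three linked points occur. So $U_\zeta^j=U_{\zeta^j}$ for $j<r$.
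- The operator $(U_\zeta^r)^e$ and the identity. By the previous case, $U_\zeta^r$ is a rotation times a multiplier of degree $O(m)$ in $y$ and $\phi_\zeta(y)$. Rotations commute with $\phi_\zeta$, so the $e$-th power has a multiplier of degree $O(m^2)$ in these two points.
- The operator $V_{\epsilon,z}^e$ and the identity. The multiplier has degree $O(m^2)$ in $y$.

Thus $\mathcal U$ is an abelian torsion group. An element with trivial substitution is multiplication by a root of unity of the form $1+O(1/y)$, hence the identity. So $\mathcal U$ embeds in $\mathcal G$ and is finite. Take $\eta_0$ to be the average of $s$ over $\mathcal U$. ∎

**Example 1.** The extended Lotka–Volterra lattice $\dot u_n=u_n\sum_{j=1}^m(u_{n+j}-u_{n-j})$ is integrable [11] and has the regular equilibrium $u=1$. There $e=1$ and $f(x,y)=\omega(x)+\omega(y)$. Hence $a_\zeta=-\omega(y)$ and $b_\zeta=\omega(\phi_\zeta)$. Every $\zeta$ is active, $d=m$, and the series $\lambda^j/\omega$ solve the first equation in (10). Their degrees are multiples of $m$. This agrees with the orders $0,2,4$ and $0,3,6$ of the densities listed in [1] for $m=2,3$.

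### *Step 4: Construct a symmetry*

We construct a formal series $g$ of range $M=m(6m+2)$ with $[f,g]=0$, whose linear symbol $\gamma$ is odd and not a multiple of $\omega$.

*Degree two.* Let $\ell$ be a linear combination of $\lambda,\dots,\lambda^{6m+2}$. Let $\ell_+$ be its part with positive powers of $y$, and put $\gamma(y)=\ell_+(y)-\ell_+(1/y)$. Then $\gamma$ is odd and $\mu_e$-invariant, so $G_3^\gamma$ and $G_4^\gamma$ vanish on the trivial components.

On an active branch, $G_3^\gamma=\ell(y)-\ell(\phi_\zeta)+O(1)=O(1)$. By Step 1, $G_3^\gamma$ is therefore constant on every nontrivial component where some $f^{(i)}\neq0$. Setting these constants to zero imposes at most $6m$ linear conditions. At least two dimensions remain, so we can choose $\gamma\notin\mathbb C\omega$.

Let $\Delta^\gamma$ be $\Delta$ with $\omega$ replaced by $\gamma$. By Lemma 2(2),
$$g(x,y)=f(x,y)\,\Delta^\gamma(x,y)/\Delta(x,y)\tag{11}$$
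is a Laurent polynomial. This is the equation $[f,g]=0$ in degree two. The quotient $\Delta^\gamma/\Delta$ is regular at generic points of trivial components. So $g(y,\epsilon)$ and $g(z,\epsilon/z)$ are multiples of $f(y,\epsilon)$ and $f(z,\epsilon/z)$.

*Degree three.* The equation is $G_4g_3+X=0$, where
$$X=-G_4^\gamma f(x,y,z)+\sum_{\rm cyclic}\big[g(xy,z)f(x,y)-f(xy,z)g(x,y)\big].$$
On a nontrivial component, (11) gives $X=-G_4^\gamma A$, which vanishes by (8). On a trivial component, the same calculation removes all terms except $g(y,\epsilon)f(z,\epsilon/z)-f(y,\epsilon)g(z,\epsilon/z)$. This vanishes by Lemma 4. Hence $G_4$ divides $X$.

*Higher degrees.* Let $k\ge5$. Suppose $g$ has been found through degree $k-2$, so that $Y=[f,g]$ begins in degree $k-1$. By (A), $Y$ has range at most $M+m$. The density $\Omega=D_g\rho$ satisfies $D_f\Omega\equiv D_Y\rho$.

The linear symbol of $\Omega$ is $h_0\gamma(1)=0$. Its quadratic symbol is $h_0g(z,1/z)$, which vanishes by Lemma 1. Comparing degrees, we find $\Omega_j\equiv0$ for $j\le k-2$, and $G_{k-1}\Omega_{k-1}=h_0Y_{k-1}$ on $\mathbb T_{k-1}$. In particular, $\Omega_{k-1}$ has order $O(M)$. In degree $k$ we obtain
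$$\sum_is(z_i)Y_{k-1}^{(i)}+\big(h_0Y_k-D_{f_2}\Omega_{k-1}\big)=0\qquad\text{on }G_k=0.$$
Apart from $s$, all terms have exponents $O(m^2)$, independently of $k$ and $N$. By Lemma 3, $Y_{k-1}$ vanishes on $G_k=0$. We set $g_{k-1}=-Y_{k-1}/G_k$, which has range at most $M$ by (A). This completes the induction.

### *Step 5: Construct the densities*

Let $\eta$ be a linear combination of series $\eta_0\lambda^j$ of degree greater than $m$. Let $\tilde s(z)=\tilde s(1/z)$ be the Laurent polynomial without constant term for which $\tilde s=\eta+O(1)$ at infinity. We seek a conserved density $\tilde\rho$ with no linear term and with quadratic symbol $\tilde s$. Equation (3) then holds for $k\le2$.

By (10), $E_3$ has poles of order at most $2m$ at the points at infinity of $G_3=0$. Its vanishing on that curve therefore amounts to $O(m^2)$ linear conditions on $\eta$. Impose them, so that $\tilde\rho_3$ exists.

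By (7) and (8), $E_4$ vanishes on the nontrivial components. On a trivial component, (9), (10) and Lemma 4 give $E_4=O(y^{cm})$. The function $E_4$ is symmetric in $z_1,\dots,z_4$, so the same bound holds as $y\to0$, $z\to\infty$ and $z\to0$. Its restriction is thus a Laurent polynomial of degree $O(m)$ in $y$ and $z$. There are at most $m$ values of $\epsilon$, so $O(m^3)$ further linear conditions ensure that $\tilde\rho_4$ exists.

The degrees of the series $\eta_0\lambda^j$ form a progression with difference $d\le m$. For $C$ large enough, any interval $(K,K+L]$ contains more of these degrees than there are conditions. So we can choose $\tilde s$ with degree in this interval.

No conditions arise for $k\ge5$, by the argument of Sanders and Wang [8]. Suppose $\tilde\rho$ has been found through degree $k-1$, so that $D_f\tilde\rho$ begins with $E_k$. The density $\Omega=D_g\tilde\rho$ has no linear part, and its quadratic part is trivial because $\gamma$ is odd. Moreover, $D_f\Omega=D_gD_f\tilde\rho$ begins with $G_k^\gamma E_k$. Hence $\Omega_j\equiv0$ for $j<k$, and
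$$G_k\Omega_k=G_k^\gamma E_k .$$
By Lemma 2(3), $G_k$ and $G_k^\gamma$ are coprime. So $G_k$ divides $E_k$, and $\tilde\rho_k$ exists.

By (A), the result is a formal conserved density of order exactly $\deg\tilde s$.

### *Step 6: Prove convergence*

**Lemma 7.** *At a regular equilibrium, every formal conserved density is equivalent to a convergent one.*

*Proof.* Reflecting the lattice if necessary, assume $\omega_m\ne0$. Let the density have order at most $N$. For a list $\mathbf i=(i_1\le\dots\le i_k)$, call $w=i_k-i_1$ its width and $mk-w$ its weight.

For $k\ge2$, apply (2) to $\mathbf j=(i_1,\dots,i_{k-1},i_k+m)$. The term with $I=\{k\}$ and $l=i_k$ is $T^{i_k}(\partial_mf)H_{\mathbf i}$, and its coefficient is invertible. The other terms are of three kinds.

- If $I=\emptyset$, the list has length $k+1$ and width at least $w+m$. The coefficient $T^lf$ vanishes at $u=0$.
- If $|I|=1$, the list has length $k$, width at least $w$, and largest index greater than $i_k$.
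- If $|I|\ge2$, the list has length less than $k$ and width at least $w-m$. Indeed, the width is at least $w$ unless $1,k\in I$, and in that case $w+m\le2m$.

In no case does the weight increase.

Now set $u_j=0$ for $|j|>N$. Then $H_{\mathbf i}$ is constant unless all its indices lie in $[-2N,2N]$. If it is nonzero and has weight at most $2m$, then $k\le2+N/m$. Let $\mathbf x$ be the finite vector of the $H_{\mathbf i}$ with $k\ge2$, weight at most $2m$ and indices in $[-2N,2N]$. Let $\mathbf h=(H_l)_{|l|\le2N}$. The relations above take the form
$$\mathbf x=P\mathbf x+P'\mathbf h+\mathbf r,$$
with analytic $P,P',\mathbf r$. The vector $\mathbf r$ is linear in finitely many Taylor coefficients of the density.

The matrix $P(0)$ is nilpotent, because each surviving term either lowers the length, or keeps it and raises the largest index. So we can solve for $\mathbf x$. Since $\mathbf x$ contains the first derivatives of $\mathbf h$,
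$$\partial_j\mathbf h=\Gamma_j\mathbf h+\mathbf r_j,\qquad|j|\le N,\tag{12}$$
with coefficients analytic at $0$.

Along the rays $tu$, this is a regular linear ODE that depends analytically on $u$. Its formal solution is determined by $\mathbf h(0)$, so it converges. The variational derivative $h=H_0$ depends only on $u_{-N},\dots,u_N$, so it converges too. The density is equivalent to $u_0\int_0^1h(tu)\,dt$. ∎

Steps 5 and 6 prove (b), and with it Theorem 1. ∎

## 4. Algorithm

**Theorem 2.** *Let $f$ be a polynomial or rational function with algebraic coefficients, given with an algebraic regular equilibrium. There is an algorithm that decides whether (1) has infinitely many independent conservation laws. If it does not, the algorithm returns a basis of all conservation laws. It also returns a number $R$ such that every polynomial conserved density is equivalent to one of degree at most $R$.*

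The basis is specified by linear ODEs with initial values. The number $R$ is a point at which the rank-by-rank search of [1] can stop.

*Proof.* The algorithm has three steps.

*Step 1: Fix the order.* Compute $N_0$. Put $K=\max(L,N_0)$ and $N=K+L$.

*Step 2: Find all laws of order at most $N$.* Form (12), whose coefficients are now rational. Treat the finitely many Taylor coefficients in $\mathbf r_j$ and $\mathbf h(0)$ as a vector $\mathbf c$ of unknown constants. Integration along rays defines a candidate $h(u;\mathbf c)$, linear in $\mathbf c$. The variational derivative of every law of order at most $N$ is among these candidates.

Conversely, by the discrete Helmholtz criterion, a candidate is the variational derivative of a conserved density exactly when
$$\partial_jh=T^j\partial_{-j}h\quad(1\le j\le N),\qquad D_fh+\sum_jT^{-j}(h\,\partial_jf)=0.\tag{13}$$

Restrict (13) to a ray $u_j=t\xi_j$, with indeterminate $\xi_j$. The shifts of $h$ and of its first derivatives are obtained from linear ODE systems over $\overline{\mathbb Q}(\xi,t)$, namely the radial systems and their derivatives with respect to $\xi$. Adjoining $\mathbf c$ as constant unknowns makes these systems homogeneous. By repeated differentiation, we compute for each condition in (13) a scalar linear ODE in $t$, independent of $\mathbf c$, that its residual satisfies.

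The order of vanishing of a nonzero solution is a root of the indicial polynomial at $t=0$. So (13) is equivalent to the vanishing of a computable number of Taylor coefficients. This is a finite linear system for $\mathbf c$, which we solve.

*Step 3: Decide.* If some solution has $\deg s>K$, then case (b) of Theorem 1 holds. Otherwise case (a) holds, and the solutions give all conservation laws. In that case, compute a scalar ODE for $h(t\xi;\mathbf c)$. Its indicial polynomial at $t=\infty$ bounds the degree of any polynomial $h$, and this gives $R$. ∎

## 5. More examples

### 5.1 A long-range modified KdV lattice

Consider
$$\dot u_n=(1+u_n^2)\sum_{j=1}^m\omega_j(u_{n+j}-u_{n-j}),\qquad\omega_m\ne0 .$$
If only $\omega_m$ is nonzero, this is the integrable discrete modified KdV equation treated in [1], on a stretched lattice.

Otherwise $e<m$, and any $\zeta\in\mu_m\setminus\mu_e$ gives a nontrivial component of $G_4=0$, as in the proof of Lemma 3. There are no quadratic terms, so $N_0=0$. On that component,
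$$A=2\big(\omega(x)+\omega(y)+\omega(z)\big)=2\omega(xyz)\neq0,$$
which violates (8). Hence there are infinitely many conservation laws if and only if $\omega_1=\dots=\omega_{m-1}=0$. This compatibility condition covers all ranks and all analytic densities at once.

### 5.2 A lattice with exactly one conservation law

Let $W=\sum_{j=1}^m\omega_j(u_j-u_{-j})$ with $\omega_m\ne0$, and take $f=W+W^4$. Since $D_fW=\omega(T)f$ and $\omega(T)$ is skew-adjoint, the density $W^2/2+W^5/5$ is conserved. Its order is $2m$.

For any conserved density, $E_3=0$ and $E_4=24h_0\prod_i\omega(z_i)$. The trivial component $(y,1/y,z,1/z)$ forces $h_0=0$. Then
$$E_5=24\prod_i\omega(z_i)\,\sum_i\frac{s(z_i)}{\omega(z_i)}$$
must vanish on $G_5=0$. Lemma 2(3) gives $s\in\mathbb C\omega^2$, so there is no other law. The threshold $L$ in Theorem 1 therefore cannot be smaller than $2m$.

## 6. Scope and limitations

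The theorems concern scalar lattices with a regular constant equilibrium, and densities that are analytic there and do not depend explicitly on $n$ or $t$. Both scalar examples in [1] have such an equilibrium. Systems, such as the Toda lattice, are not covered. For systems of evolution PDEs, the analogous statement about symmetries is false [12].

The densities in case (b) are analytic. We do not claim that they are polynomial when $f$ is.

The optimal threshold lies between $2m$ and $Cm^4$. We have not evaluated $C$, and the algorithm has not been implemented. We do not know whether the exceptional order $N_0$, which can arise only for $e\ge3$, is ever attained.

## 7. Conclusions

For scalar lattices with a regular equilibrium, the search for conserved densities is a finite problem. Either there are at most $Cm^4+3$ independent conservation laws, or their orders continue indefinitely with bounded gaps. For polynomial and rational lattices, one can decide which case occurs and list all laws in the first case.

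Natural next steps are to lower the threshold and to treat lattices without a regular equilibrium.
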